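\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\ri{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spiral waves at a general Hopf bifurcation]{A priori bounds and multiplicity results for spiral waves and target patterns at a general Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reaction-diffusion systems near a Hopf bifurcation are the standard model of an oscillatory medium. We prove that in the plane every nondegenerate supercritical Hopf bifurcation with analytic kinetics produces Archimedean spiral waves with any prescribed number of arms, as well as target patterns, all with outward group velocity, cf. Theorem~\ref{T4}. We assume neither a gauge symmetry nor the smallness of the twist parameter on which earlier results rest. We also show that the emitted wavenumber is not unique. The number of different wavenumbers exceeds every bound as the bifurcation point is approached, and it is infinite for the complex Ginzburg-Landau equation. The proofs combine a priori bounds derived from a balance law for the current, a global continuation argument, and a winding number estimated by means of Jensen's inequality.
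\end{abstract}

\maketitle

\section{Introduction}

A planar oscillatory medium is described by a reaction-diffusion system
\begin{equation}\label{RD}
U_t=D\Delta U+F(U,\mu),\qquad x\in\R^2,\quad U(x,t)\in\R^n .
\end{equation}
Here $D$ is diagonal with positive entries, $F$ is real-analytic near $(0,0)$, and $F(0,\mu)=0$. We write $L_\mu=F_U(0,\mu)$ and $F(U,0)=L_0U+F_2(U,U)+F_3(U,U,U)+\dots$ with symmetric multilinear maps $F_2,F_3$. Oscillations set in at $\mu=0$ in the following sense.
\begin{itemize}
\item[(H1)] $L_0$ has an algebraically simple eigenvalue $\ri\omega_0$ with $\omega_0\in\R\setminus\{0\}$. The matrix $L_0-qD-\ri j\omega_0$ is invertible for all $q\ge0$, $j\in\Z$ except $(q,j)=(0,\pm1)$.
\end{itemize}
Let $v,v^*$ be right and left eigenvectors for $\ri\omega_0$ with $v^*v=1$. Put $v_0=-2L_0^{-1}F_2(v,\bar v)$, $v_2=(2\ri\omega_0-L_0)^{-1}F_2(v,v)$ and
\begin{gather*}
\Lambda=v^*(\partial_\mu L_\mu|_{\mu=0})v,\qquad d=v^*Dv,\\
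g=-v^*\big(3F_3(v,v,\bar v)+2F_2(v,v_0)+2F_2(\bar v,v_2)\big).
\end{gather*}
The bifurcation is assumed to be supercritical and nondegenerate:
\begin{itemize}
\item[(H2)] $\Re\Lambda>0$, $\Re d>0$, $\Re g>0$ and $g/d\notin\R$.
\end{itemize}
The formal amplitude equation $A_t=\Lambda\mu A+d\Delta A-g|A|^2A$ can be rescaled to the complex Ginzburg-Landau equation
\begin{equation}\label{CGL}
A_t=(1+\ri\alpha)\Delta A+A-(1+\ri\beta)|A|^2A
\end{equation}
with $\alpha=\Im d/\Re d$ and $\beta=\Im g/\Re g$. The last condition in (H2) means $\alpha\ne\beta$. The quotient $(\beta-\alpha)/(1+\alpha\beta)$ is called the twist.

\subsection{Mathematical context and main results}

A wave train is a nonconstant solution $W(kx_1+\omega t)$ with $2\pi$-periodic $W$. Wave trains come in families with $\omega=\omega(k)$, and $-\omega'(k)$ is their group velocity. We denote polar coordinates by $(r,\theta)$.

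\begin{definition}\label{source}
Let $m\in\N_0$. A bounded smooth solution $\Phi(r,m\theta+\omega t)$, with $\Phi$ $2\pi$-periodic in its second argument, is called an $m$-armed source with wavenumber $k\neq0$ if there are a wave train $W(kx_1+\omega t)$ with positive group velocity and a function $\vartheta$ such that
$$\sup_\varphi|\Phi(r,\varphi)-W(\varphi+\vartheta(r))|\to0,\qquad\vartheta'(r)\to k\qquad\text{as }r\to\infty .$$
\end{definition}

For $m\ge1$ this is an Archimedean spiral wave, and for $m=0$ it is a target pattern. The sign of the group velocity matters. Patterns that absorb waves are expected for whole intervals of frequencies, whereas a source has to select its frequency, cf. \cite[Remark~7.3]{SS}.

Spiral waves in systems with a gauge symmetry were constructed by Greenberg \cite{Gr} and by Kopell and Howard \cite{KH}, who also obtained target patterns. Hagan \cite{Ha} computed the selected wavenumber formally and numerically, and his asymptotic formula was proved by Aguareles, Baldom\'a and Seara \cite{ABS}. Scheel \cite{Sc98} removed the gauge symmetry near a Hopf bifurcation by a center manifold reduction. The Archimedean spirals in these existence results are perturbations of the vortex of the real Ginzburg-Landau equation, so the twist has to be small. In a given model, however, the twist is dictated by the kinetics and the diffusivities. To our knowledge it has remained open whether spirals bifurcate at a general Hopf point, and whether the selected wavenumber is determined by the system and by $m$. We answer both questions:
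\begin{itemize}
\item[(a)] under (H1), (H2) alone, system \eqref{RD} has $m$-armed sources for every $m\in\N_0$ and all small $\mu>0$;
\item[(b)] the number of their wavenumbers tends to infinity as $\mu\to0$.
\end{itemize}

The starting point is an idea of Mandel and Reichel \cite{MR}. For the stationary Lugiato-Lefever equation, a nonvariational cubic Schr\"odinger equation, they derived a priori bounds from the balance law for the current $\Im(\bar uu')$ and used them to control global branches of solutions. We apply this idea to the equation
\begin{equation}\label{front}
u''+\varkappa^2u+(b-\ri)(1-|u|^2)u=0\quad\text{on }\R,\qquad\varkappa>0,\ b\in\R,
\end{equation}
which describes the rim of a very large spiral core. A solution of \eqref{front} is called a \emph{front} if $\Im(\bar uu')>0$ on $\R$, $(u,u')\to0$ at $-\infty$, and $|u|\to1$, $u'/u\to\ri\varkappa$ at $+\infty$.

\begin{theorem}\label{T1}
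Every front satisfies $|u|<1$ and $|u'|^2\le2\varkappa^2+|b|/2$. Fronts can only exist if $\varkappa(2\varkappa^2+|b|/2)^{1/2}\ge2/15$.
\end{theorem}

By continuation in $\varkappa$ these bounds yield a nonexistence result.

\begin{theorem}\label{T2}
For every $b\in\R$ there are arbitrarily large $\varkappa$ for which \eqref{front} has no front.
\end{theorem}

This means that the rim reflects a small part of an outgoing wave. A source arises when the reflected wave is in resonance with the core, and this happens infinitely often.

\begin{theorem}\label{T3}
Let $\alpha\ne\beta$ and $m\in\N_0$. Then \eqref{CGL} has infinitely many $m$-armed sources $u_l(r)e^{\ri(m\theta+\omega_lt)}$, $l\in\N$. Their wavenumbers satisfy $|k_l|<1$ and $|k_l|\to1$. For $r>0$ the function $u_l$ has no zeros and its argument is strictly monotone.
\end{theorem}

The resonances survive when the gauge symmetry is dropped. This is our main result.

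\begin{theorem}\label{T4}
Assume {\rm(H1)}, {\rm(H2)} and let $m\in\N_0$, $n_0\in\N$. There is $\mu_0>0$ such that for every $\mu\in(0,\mu_0)$ system \eqref{RD} has at least $n_0$ $m$-armed sources of amplitude $O(\sqrt\mu)$ whose wavenumbers have pairwise different moduli.
\end{theorem}

\noindent{\bf Remarks.} (a)\; The hypotheses involve only $D$ and the Taylor coefficients of $F$ up to order three. Examples are given in Section~\ref{illustrations}.

\smallskip
(b)\; Our sources have a wide core and emit wave trains near the edge of their existence band. They differ from the spirals of \cite{Gr,KH,ABS}, and we expect them to be unstable. We do not show that the spirals of those papers continue to large twist.

\subsection{Further mathematical results}

The core of our solutions is close to a Bessel function of complex argument. Golubitsky, Knobloch and Stewart \cite{GKS} proposed such wall modes as a description of spiral cores. In one dimension, discrete families of sources and wide sources appear in the counting arguments and computations of \cite{SH,HSS}. Scheel \cite{Sc97} found infinitely many rotating waves that decay at infinity, in a subcritical equation with nearly real coefficients. Discs and spheres are treated by bifurcation methods in \cite{Dai,DL,GGK}. For the physical background see \cite{AK,Ku}, and for the theory that takes the existence of a spiral as a hypothesis see \cite{SS}.

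\subsection{Structure of the paper}

Section~\ref{setup} introduces the profile equation and coordinates adapted to the current. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{sec3}. In Section~\ref{sec4} we reduce Theorem~\ref{T3} to finding zeros of a complex function of two real variables, and we show that zeros exist and persist under perturbations. Section~\ref{sec5} deduces Theorem~\ref{T4}. Examples and open questions follow in Sections~\ref{illustrations} and~\ref{conclusions}.

\section{Mathematical setup}\label{setup}

Fix $m\in\N_0$, $b\in\R$ and put $\sigma=1+\ri b$. Up to Section~\ref{sec4} all constants depend only on $m$ and $b$ unless we say otherwise. For small $h>0$ we study
\begin{equation}\label{P}
u''+\frac1ru'-\frac{m^2}{r^2}u+u=\ri h(1-\sigma|u|^2)u .
\end{equation}
A solution is \emph{regular} if $u(r)e^{\ri m\theta}$ is smooth at the origin. It is \emph{outgoing} if $|u|\to1$ and $u'/u\to\ri\sqrt{1-bh}$ as $r\to\infty$.

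\begin{lemma}\label{scaling}
Let $\alpha>\beta$ and define $s>0$, $b\in\R$ by $\frac{1+\ri\beta}{1+\ri\alpha}=s(b-\ri)$. Let $u$ be a regular outgoing solution of \eqref{P}, and define $k,\lambda>0$ and $\omega$ by
$$k^2=\frac{s(1-bh)}{h+s(1-bh)},\qquad\lambda^2=\frac{k^2}{1-bh},\qquad\omega=-\beta-(\alpha-\beta)k^2 .$$
Then $\sqrt{1-k^2}\,u(\lambda r)e^{\ri(m\theta+\omega t)}$ is an $m$-armed source of \eqref{CGL} with wavenumber $k$.
\end{lemma}

\begin{proof}
Insert the ansatz and use $1-\ri\omega=(1+\ri\alpha)k^2+(1+\ri\beta)(1-k^2)$ and $s(1-k^2)=h\lambda^2$. The group velocity is $2(\alpha-\beta)k>0$.
\end{proof}

We shall need complex $h$. So we replace $\bar u$ by an independent unknown $\tilde u$, put $N=u\tilde u$, $\eps=1/r$, and consider
\begin{equation}\label{PC}
\begin{aligned}
u''+\eps u'-m^2\eps^2u+u&=\ri h(1-\sigma N)u,\\
\tilde u''+\eps\tilde u'-m^2\eps^2\tilde u+\tilde u&=-\ri h(1-\bar\sigma N)\tilde u .
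\end{aligned}
\end{equation}
We also allow $\eps\equiv0$; in both cases $\eps'=-\eps^2$. As unknowns we take the current and two reflection coefficients,
$$I=\frac{\tilde uu'-u\tilde u'}{2\ri},\qquad z=\frac{u+\ri u'}{u-\ri u'},\qquad\tilde z=\frac{\tilde u-\ri\tilde u'}{\tilde u+\ri\tilde u'} .$$
Then $N=I(1+z)(1+\tilde z)/(1-z\tilde z)$ and $u'/u=\ri(1-z)/(1+z)$. A direct calculation gives
\begin{equation}\label{Iz}
\begin{aligned}
I'&=hN(1-N)-\eps I,\\
z'&=-2\ri z+\tfrac12\eps(1-z^2)+\tfrac12\big(\ri m^2\eps^2-h(1-\sigma N)\big)(1+z)^2 .
\end{aligned}
\end{equation}
Here and below, the equation for a variable with a tilde is obtained by exchanging the variables with and without tilde and conjugating $\ri$ and $\sigma$. The first line of \eqref{Iz} is the balance law. To leading order it is solved by $S(h(r-R))$, where
$$S(x)=(1+e^{-x})^{-1} .$$
In the double sector $|\arg(\pm x)|\le\pi/3$ we have $|S|\le C_0$ and
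\begin{equation}\label{Sbound}
C^{-1}e^{-|\Re x|}\le|S'(x)|\le Ce^{-|\Re x|} .
\end{equation}

\begin{lemma}\label{NF}
For small $h,\eps$ and $|I|\le C_0+1$ there is a holomorphic affine change of variables $(z,\tilde z)\mapsto Z=(\zeta,\tilde\zeta)$, depending on $(h,\eps,I)$ and $O(|h|+|\eps|)$-close to the identity, such that for $|\eps|\le|h|$ and $|Z|\le\frac14$
\begin{equation}\label{IZ}
\begin{aligned}
I'&=hI(1-I)+I\cdot O\big(|h||Z|+|h|^2+|\eps|\big),\\
\zeta'&=\big(-2\ri+h(\tfrac32\sigma I-1)\big)\zeta+O\big(|h||Z|^2+|h|^2|Z|+|h|^{50}\big).
\end{aligned}
\end{equation}
If $h,\eps,I$ are real and $\tilde z=\bar z$, then $\tilde\zeta=\bar\zeta$.
\end{lemma}

\begin{proof}
Write \eqref{Iz} as $I'=g_0$, $z'=-2\ri z+g_1$. Both $g_0$ and $g_1$ vanish for $h=\eps=0$. Starting from $z_0=\tilde z_0=0$, define holomorphic functions of $(h,\eps,I)$ by
$$2\ri z_{l+1}=g_1-g_0\,\partial_Iz_l+\eps^2\partial_\eps z_l ,$$
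where $g_0,g_1$ are evaluated at $(z_l,\tilde z_l)$. By induction $z_{l+1}-z_l$ vanishes to order $l+1$ in $(h,\eps)$. Hence $z_{49}$ solves the $z$-equation up to an error $O(|h|^{50})$. Put $\xi=z-z_{49}$. Linearizing $g_1$ gives
$$\xi'=-2\ri\xi+h(\tfrac32\sigma I-1)\xi+\tfrac12h\sigma I\tilde\xi+O\big(|h||(\xi,\tilde\xi)|^2+|h|^2|(\xi,\tilde\xi)|+|h|^{50}\big).$$
The substitution $\zeta=\xi+\frac\ri8h\sigma I\tilde\xi$ removes the term with $\tilde\xi$. The equation for $I$ follows from $N=I(1+O(|Z|+|h|))$.
\end{proof}

We use an elementary case of the Earle-Hamilton theorem \cite{EH}. Let $T$ be a holomorphic map from the open unit ball of a complex Banach space into the closed ball of radius $\frac14$. By Cauchy's estimate, $\|DT\|\le\frac12$ on the closed ball of radius $\frac12$. So $T$ has exactly one fixed point, this point is the limit of the iterates of $0$, and ${\rm Id}-DT$ is invertible there.

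\section{Proof of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{sec3}

For a solution of \eqref{front} put $N=|u|^2$, $I=\Im(\bar uu')$ and
$$H=|u'|^2-I^2-\varkappa^2(1-N)-\tfrac b2(1-N)^2 .$$
The equation gives $I'=N(1-N)$ and $(|u'|^2)'=-(\varkappa^2+b(1-N))N'+2(1-N)I$. Therefore
\begin{equation}\label{laws}
I'=N(1-N),\qquad H'=2I(1-N)^2 .
\end{equation}

\noindent{\em Proof of Theorem~\ref{T1}:} For a front, $H\to0$ at $+\infty$. Since $I>0$ and $N$ is analytic and nonconstant, \eqref{laws} gives $H<0$ on $\R$. At a point with $N=1$ we would have $H=|u'|^2-I^2\ge0$. Thus $N<1$, and $I$ increases from $0$ to $\varkappa$. Now $H<0$ yields the bound for $|u'|$. Finally,
$$\varkappa=\int_\R N(1-N)\,dx\ge\frac1{\|u'\|_\infty}\int_0^1t^2(1-t^2)\,dt=\frac2{15\|u'\|_\infty}.\eqno\qed$$

\noindent{\em Proof of Theorem~\ref{T2}:} Suppose that fronts exist for all large $\varkappa$. Let $\varkappa_0\ge0$ be minimal such that they exist for all $\varkappa>\varkappa_0$. Theorem~\ref{T1} gives $\varkappa_0>0$.

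\medskip
\noindent{\em Step 1: The only candidate.} With $u'/u=\xi+\ri\eta$ we have, as in \cite{SH},
$$N'=2N\xi,\qquad\xi'=\eta^2-\xi^2-\varkappa^2-b(1-N),\qquad\eta'=1-N-2\xi\eta .$$
The equilibrium $(1,0,\varkappa)$ has the characteristic polynomial $\nu^3+(4\varkappa^2-2b)\nu+4\varkappa$. One root is negative. The other two have positive sum and product, hence positive real parts. The stable eigenvector has a nonzero $N$-component. So the local stable manifold is a curve with exactly one branch in $\{N<1\}$, and it depends analytically on $\varkappa$.

For $\varkappa$ near $\varkappa_0$ let $u_\varkappa$ be the solution on this branch for which $u_\varkappa(0)$ is a fixed number slightly less than $1$. By Theorem~\ref{T1}, any front equals $u_\varkappa$ up to a translation and a phase factor.

\medskip
\noindent{\em Step 2: The limit $\varkappa\downarrow\varkappa_0$.} By Theorem~\ref{T1} the solution $u_{\varkappa_0}$ exists on $\R$ and has $N\le1$, $I\ge0$ and bounded derivatives. It also has $H(0)<0$. For $N\le1$ we have $H\ge-(\varkappa^2+|b|)(1-N)$. Since $H$ is nondecreasing, $1-N\ge c>0$ on $(-\infty,0]$, uniformly for $\varkappa\ge\varkappa_0$ near $\varkappa_0$. Hence
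\begin{equation}\label{tail}
c\int_{-\infty}^xN\le I(x)\qquad\text{for }x\le0 .
\end{equation}
Because $u'$ and $u''$ are uniformly bounded, $(u,u')$ is small on $(-\infty,x]$ whenever the left-hand side of \eqref{tail} is small. In particular $(u_{\varkappa_0},u_{\varkappa_0}')\to0$ at $-\infty$, and so $I\to0$ there.

\medskip
\noindent{\em Step 3: Continuation past $\varkappa_0$.} The origin is hyperbolic since $\varkappa^2+b-\ri\notin\R$. Its local unstable manifold is a real-analytic graph $u'=\Psi(u,\varkappa)$. Fix $x_0<0$ so that $I(x_0)$ is very small for $\varkappa_0$, and hence for nearby $\varkappa$. By \eqref{tail}, the fronts with $\varkappa>\varkappa_0$ near $\varkappa_0$ lie on this graph at $x_0$.

The analytic function $u_\varkappa'(x_0)-\Psi(u_\varkappa(x_0),\varkappa)$ therefore vanishes in a full neighbourhood of $\varkappa_0$. For these $\varkappa$ we have $(u_\varkappa,u_\varkappa')\to0$ at $-\infty$. Moreover $N<1$ on $\R$: on $(-\infty,x_0]$ by smallness, on $[x_0,0]$ by continuity in $\varkappa$, and on $[0,\infty)$ by the choice of the branch. Thus $I>0$ by \eqref{laws}, and $u_\varkappa$ is a front. This contradicts the minimality of $\varkappa_0$. \qed

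\section{Proof of Theorem~\ref{T3}}\label{sec4}

The second parameter besides $h$ is the radius $R\ge3$ at which $I=\frac12$. We put
$$\rho=\frac R{40},\qquad h_R=\frac{20\log R}R,\qquad\Sigma_R=\Big\{h\in\C:\ |\arg h|<\frac\pi3,\ \frac{h_R}2<|h|<h_*\Big\},$$
where $h_*>0$ is small. Then $\Sigma_R$ is empty unless $R$ is large. We write $o(1)$ for quantities that tend to $0$ uniformly as $h_*\to0$. For $h\in\Sigma_R$ and $|r|\ge\rho$ we have $\Re h\ge|h|/2$ and $|\eps|\le4|h|/\log R$.

\subsection{The core}

Let $\kappa_\pm=\sqrt{1\mp\ri h}$ and $\chi=m\pi/2+\pi/4$. The numbers $p_\pm=\mp\Im\kappa_\pm=\frac12\Re h+O(|h|^2)$ are at least $|h|/5$.

\begin{lemma}\label{core}
For $h\in\Sigma_R$ and $|c|<R^{-2}$ there is a regular solution $(u,\tilde u)=\sqrt a\,(\psi_+,\psi_-)$ of \eqref{PC} on $(0,\rho]$ with $I(\rho)=c$, $\partial_aI(\rho)\neq0$ and $|N|\le C/R$. Its value $Z(\rho)=Z_0(h,c)$ is holomorphic in $(h,c)$ and satisfies
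\begin{equation}\label{Z0}
Z_0=\big(e^{2\ri\chi-2\ri\kappa_+\rho},\,e^{-2\ri\chi+2\ri\kappa_-\rho}\big)+O(|h|)=o(1).
\end{equation}
For $h,c>0$ we have $a>0$ and $\tilde u=\bar u$.
\end{lemma}

\begin{proof}
Put $\psi_\pm^0=\sqrt{2\pi\kappa_\pm}\,e^{\pm\ri\chi}J_m(\kappa_\pm r)$ and
\begin{gather*}
P_\pm(r)=\min\{r^m,r^{-1/2}\}e^{p_\pm r},\\
V_\pm(r,t)=\tfrac{\pi t}2\big(J_m(\kappa_\pm t)Y_m(\kappa_\pm r)-J_m(\kappa_\pm r)Y_m(\kappa_\pm t)\big).
\end{gather*}
The expansions of the Bessel and Hankel functions at $0$ and $\infty$ \cite{Ol} give $|\psi^0_\pm|\le CP_\pm$ and $|V_\pm(r,t)|P_\pm(t)\le CP_\pm(r)$ for $t\le r$. The same bound holds for $\partial_rV_\pm$ if $r\ge1$.

Let $E=e^{\ri(\kappa_+-\kappa_-)\rho}$ and $a=\gamma\rho/E$ with $|\gamma|\le2R^{-2}$. We solve
$$\psi_+=\psi_+^0-\ri h\sigma a\int_0^rV_+(r,t)\,\psi_+^2\psi_-\,dt$$
and its counterpart for $\psi_-$ in the norms $\sup|\psi_\pm|/P_\pm$. Since $P_+P_-\le|E|$ on $(0,\rho]$, the integral terms and their Lipschitz constants are $O(|h||\gamma|\rho^2)=O(|h|)$ on bounded sets. So there is a solution with $\psi_\pm=\psi^0_\pm+O(|h|P_\pm)$, holomorphic in $(h,\gamma)$, and $|N|\le C|aE|\le C/R$.

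At $r=\rho$ the Hankel expansion, $1/\rho\le|h|$ and $\kappa_+=1+O(|h|)$ give
\begin{align*}
\tfrac12(\psi_+-\ri\psi_+')&=\rho^{-1/2}e^{\ri\kappa_+\rho}\big(1+O(|h|)\big),\\
\tfrac12(\psi_++\ri\psi_+')&=\rho^{-1/2}e^{\ri\kappa_+\rho}\big(e^{2\ri\chi-2\ri\kappa_+\rho}+O(|h|)\big),
\end{align*}
and likewise for $\psi_-$. We compute $z,\tilde z$ from $\psi_\pm$, which makes sense also for $a=0$. As $e^{-2p_\pm\rho}\le R^{-1/10}$, we obtain \eqref{Z0} and $I(\rho)=\gamma(1+o(1))$. By Rouch\'e's theorem $I(\rho)=c$ has exactly one solution $\gamma$, and it is simple. The last claim follows from uniqueness and complex conjugation.
\end{proof}

\subsection{The matching function}\label{matching}

We construct an inner and an outer solution of \eqref{IZ}, both with $I(R)=\frac12$. They are parametrized by
\begin{align*}
r&=R+\tau,\quad \rho-R\le\tau\le0&&\text{(inner)},\\
r&=R+\tau/(1-\tfrac34bh),\quad\tau\ge0&&\text{(outer)}.
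\end{align*}
The outer ray is chosen so that $\zeta$ and $\tilde\zeta$ both grow along it, even for complex $h$. Write $S=S(h\tau)$ and $I=S+X$. In the variable $\tau$, system \eqref{IZ} becomes
\begin{equation}\label{XZ}
\dot X=h(1-2S)X+G_0,\qquad\dot\zeta=B\zeta+G_1,
\end{equation}
where
\begin{gather*}
B=-2\ri+h\big(\tfrac32\sigma S-1\big)\ \text{(inner)},\qquad B=-2\ri+h\big(\tfrac12+\tfrac32\sigma(S-1)\big)\ \text{(outer)},\\
|G_0|\le C|h|\big(|X|^2+|I|(|Z|+o(1))\big),\\
|G_1|\le C|h|\big((|X|+|Z|+|h|)|Z|+|h|^{49}\big).
\end{gather*}
We look for solutions of the integral equations
\begin{align*}
X(\tau)&=\int_0^\tau\frac{S'(h\tau)}{S'(ht)}\,G_0\,dt,\\
\zeta(\tau)&=e^{\int_{\rho-R}^\tau B}\,\zeta_0+\int_{\rho-R}^\tau e^{\int_t^\tau B}G_1\,dt&&\text{(inner)},\\
\zeta(\tau)&=-\int_\tau^\infty e^{\int_t^\tau B}G_1\,dt&&\text{(outer)},
\end{align*}
where $(\zeta_0,\tilde\zeta_0)=Z_0(h,I|_{r=\rho})$. By \eqref{Sbound} the first kernel is at most $Ce^{-\Re h|\tau-t|}$. The integrals $\int_{-\infty}^0|hS|\,d\tau$ and $\int_0^\infty|h(1-S)|\,d\tau$ are bounded. So the other kernels are at most $Ce^{-\Re h|\tau-t|/2}$.

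We use supremum norms, except that for the inner problem $\|X\|=\sup e^{\Re h|\tau|/2}|X|$. Consider the ball
\begin{equation}\label{ball}
\|X\|<\delta,\qquad\|Z\|<\delta^2 .
\end{equation}
In the inner problem it forces $|I|\le Ce^{-\Re h|\tau|/2}$. At $r=\rho$ this gives $|I|\le CR^{-39/16}<R^{-2}$, so Lemma~\ref{core} applies. The right-hand sides define a holomorphic map $T$ on \eqref{ball}, and its values satisfy
$$\|X\|\le C\delta^2+o(1),\qquad\|Z\|\le C\delta^3+o(1).$$
We fix first $\delta$ and then $h_*$ so small that these bounds are at most $\delta/4$ and $\delta^2/4$. Then each problem has exactly one solution in \eqref{ball}. We define
$$\cF(h,R)=\zeta^{\rm in}|_{\tau=0}-\zeta^{\rm out}|_{\tau=0} .$$

For $0<h<h_*$ the same estimates apply to three problems with $\eps\equiv0$:
\begin{itemize}
\item the outer problem;
\item the inner problem on $(-\infty,0]$, without the term $\zeta_0$;
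\item the outer problem on the whole line, with $S\equiv1$ and $X(\tau)=\int_{-\infty}^\tau e^{-h(\tau-t)}G_0\,dt$.
\end{itemize}
The first two define a number $\cF_\infty(h)$. In all cases a solution of \eqref{XZ} in \eqref{ball} that meets the boundary conditions solves the integral equations, because the omitted homogeneous solutions are unbounded.

\begin{lemma}\label{match}
\begin{itemize}
\item[(i)] $\cF(\cdot,R)$ is holomorphic in $\Sigma_R$ and $|\cF|\le1$.
\item[(ii)] For real $h$ the function $\cF$ is continuous in $(h,R)$, and $\cF(h,R)\to\cF_\infty(h)$ as $R\to\infty$.
\item[(iii)] If $h$ is real and $\cF(h,R)=0$, then \eqref{P} has a regular outgoing solution with $\Im(\bar uu')>0$ for all $r>0$.
\item[(iv)] There are arbitrarily small $h_0>0$ with $\cF_\infty(h_0)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The iterates of $0$ under $T$ are holomorphic in $h$ for each $\tau$, and they converge uniformly.

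(ii) Along a convergent sequence of parameters, with $R\to\infty$ allowed, a subsequence of the solutions converges locally uniformly by the Arzel\`a-Ascoli theorem. The limit solves the limiting problem in \eqref{ball}, which has only one solution.

(iii) For real $h$, uniqueness implies that $I$ is real and $\tilde\zeta=\bar\zeta$. By \eqref{IZ} the current cannot vanish, so $I>0$ for $r\ge\rho$. Hence the core solution is a regular solution of \eqref{P}. It is continued by the inner solution and, since $\cF=0$, by the outer one. On $(0,\rho]$ we have $N<1$ and $(rI)'=hrN(1-N)$, so $I>0$ there too.

Every limit of translates of the outer solution towards $\tau=\infty$ solves the problem on the whole line. So does the plane wave $e^{\ri\sqrt{1-bh}\,r}$, for which $I-1$ and $Z$ are $O(h)$. By uniqueness they have the same $(I,Z)$. Thus $u$ is outgoing.

(iv) If $\cF_\infty(h)=0$, the same argument gives a solution with $\eps\equiv0$ that is outgoing, has $I>0$, and tends to $0$ at $-\infty$ together with its derivative. In the variable $x=\sqrt h\,r$ it is a front of \eqref{front} with $\varkappa^2=1/h-b$. Now apply Theorem~\ref{T2}.
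\end{proof}

\subsection{Rotation along the curve $h=h_R$}

\begin{lemma}\label{base}
For large $R$ we have $\cF(h_R,R)=\exp(-2\ri R+\Theta(R))$, where $\Theta$ is continuous and $|\Theta(R)|\le C\log R$.
\end{lemma}

\begin{proof}
Let $h=h_R$. The outer integral equation gives $\|Z\|\le C(\delta+h)\|Z\|+Ch^{49}$, so $|\zeta^{\rm out}|\le Ch^{49}$.

For the inner solution, \eqref{Z0} and $h\rho=\frac12\log R$ give
$$\zeta(\rho)=R^{-1/2}e^{2\ri\chi-2\ri\rho}(1+o(1)).$$
As long as $|\zeta|\ge h^{48}$, equation \eqref{IZ} shows that
$$\zeta'/\zeta=-2\ri+h(\tfrac32\sigma I-1)+O\big(h(\delta^2+h)\big).$$
Since $I>0$ and $\delta$ is small, the real part is at least $-2h$. Consequently $|\zeta|\ge\frac12R^{-1/2}e^{-2hR}\ge R^{-41}$, which is much larger than $h^{48}$. So the formula holds on all of $[\rho,R]$. Integrating it gives the claim for $\zeta^{\rm in}$, and $\zeta^{\rm out}$ is negligible in comparison.
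\end{proof}

\subsection{Existence and persistence of zeros}

Away from the curve $h=h_R$ we have no asymptotic formula for $\cF$. We bound the change of its argument by counting the zeros of a real part. This is Backlund's device from the theory of the zeta function \cite[\S9.4]{Ti}.

\begin{lemma}\label{jensen}
Let $0<h_1<h_0$, and let $f$ be holomorphic with $|f|\le1$ in $\{|\arg h|<\frac\pi3,\ \frac{h_1}2<|h|<2h_0\}$. For $j\in\{0,1\}$, the number of zeros of $f$ on the closed interval between $h_j$ and $\sqrt{h_0h_1}$, counted with multiplicity, is at most
$$2(h_0/h_1)^{3/4}\log\big(1/|f(h_j)|\big).$$
\end{lemma}

\begin{proof}
Put $\xi=h^{3/2}$ and $\xi_j=h_j^{3/2}$. The image of the domain contains the disc with diameter $[\xi_1/2,2\xi_0]$. The map $w=(\xi-\xi_1/2)/(2\xi_0-\xi)$ takes this disc to the right half-plane. Let $w_*$ be the image of $h_j$, and let $w_1,\dots,w_l>0$ be the images of the zeros in question. Then
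$$|f(h_j)|\le\prod_{\nu=1}^l\frac{|w_*-w_\nu|}{w_*+w_\nu}\le\exp\Big(-2\sum_{\nu=1}^l\min\Big\{\frac{w_*}{w_\nu},\frac{w_\nu}{w_*}\Big\}\Big).$$
We have $w(\xi_1)\ge\xi_1/(4\xi_0)$ and $w(\xi_0)\le1$, and $w(\sqrt{\xi_0\xi_1})$ lies between $\frac14\sqrt{\xi_1/\xi_0}$ and $\sqrt{\xi_1/\xi_0}$. Hence each minimum is at least $\frac14(h_1/h_0)^{3/4}$.
\end{proof}

\begin{proposition}\label{zeros}
Let $0<h_0<h_*/2$ and $\cF_\infty(h_0)\ne0$. For every sufficiently large $R_0$ there is $K\in\N$ with the following property. Let $\widetilde\cF$ be a continuous function on
$$\Omega=\{(h,R):\ R_0\le R\le2R_0,\ h_R\le h\le h_0\}$$
whose $h$-derivatives of orders $0,\dots,K$ are uniformly close enough to those of $\cF$. Then $\widetilde\cF$ has a zero in $\Omega$.
\end{proposition}

\begin{proof}
Suppose it has none. Then the total change of $\arg\widetilde\cF$ along $\partial\Omega$ is zero. On the side $h=h_R$ the change has modulus $2R_0+O(\log R_0)$ by Lemma~\ref{base}. On the side $h=h_0$ it is at most $\pi$, because $\cF$ is close to $\cF_\infty(h_0)\ne0$ there.

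Now let $R\in\{R_0,2R_0\}$ and $h_1=h_R$. For $j\in\{0,1\}$ choose $c_j$ with $|c_j|=1$ and $c_j\cF(h_j,R)>0$, and apply Lemma~\ref{jensen} to
$$f(h)=\tfrac12\big(c_j\cF(h,R)+\overline{c_j\cF(\bar h,R)}\big).$$
By Lemmas~\ref{match} and~\ref{base}, $\log(1/|f(h_j)|)\le C\log R$ for large $R$. Thus $\Re(c_j\cF)$ has at most $CR^{3/4}\log R$ zeros, with multiplicity, between $h_j$ and $\sqrt{h_0h_1}$. Choose $K$ larger than these numbers. By Rolle's theorem, $\Re(c_j\widetilde\cF)$ has no more zeros than that. On an interval free of such zeros, $\arg\widetilde\cF$ changes by at most $\pi$.

The two remaining sides therefore contribute $O(R_0^{3/4}\log R_0)$. For large $R_0$ the four contributions cannot add up to zero.
\end{proof}

\noindent{\em Proof of Theorem~\ref{T3}:} By complex conjugation and the reflection $\theta\mapsto-\theta$ we may assume $\alpha>\beta$. Lemma~\ref{match}(iv) and Proposition~\ref{zeros} with $\widetilde\cF=\cF$ give real zeros of $\cF$ with arbitrarily small $h$. Lemma~\ref{match}(iii) and Lemma~\ref{scaling} turn them into sources, and $k\uparrow1$ as $h\to0$. Positivity of the current excludes zeros of $u$ for $r>0$ and makes $\arg u$ strictly increasing. \qed

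\section{Proof of Theorem~\ref{T4}}\label{sec5}

Replacing $\omega_0$ by $-\omega_0$ conjugates $\Lambda$, $d$ and $g$. So we may assume $g/d=s(b-\ri)$ with $s>0$. Fix $\Omega$ and $K$ as in Proposition~\ref{zeros}, with $h_0$ so small that $\Re(d(1-\ri h))>0$ on $\Omega$. From now on constants may depend on $\Omega$, $K$ and the system, but not on $\mu$.

\subsection{Reduction to one equation}

For $U=\sum_{j\in\Z}U_j(x)e^{\ri j\omega t}$, system \eqref{RD} reads
\begin{equation}\label{modes}
(\Delta+M_j)U_j=-D^{-1}\mathcal N(U)_j,\qquad M_j=D^{-1}(L_\mu-\ri j\omega),
\end{equation}
where $\mathcal N(U)=F(U,\mu)-L_\mu U$. At $(\mu,\omega)=(0,\omega_0)$ the matrix $M_1$ has the eigenvalue $0$, with right and left eigenvectors $v$ and $v^*D/d$. It is algebraically simple because $d\ne0$. So it continues analytically to an eigenvalue
$$q(\mu,\omega)=d^{-1}\big(\Lambda\mu-\ri(\omega-\omega_0)\big)+O\big(\mu^2+(\omega-\omega_0)^2\big)$$
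with eigenvectors $\hat v,\hat v^*$, normalized by $\hat v^*\hat v=1$.

For small $\mu>0$ the implicit function theorem determines real $\omega$ and $\lambda>0$ from $q(\mu,\omega)=\lambda^2(1-\ri h)$. Both $\omega$ and $\lambda^2/\mu$ are analytic in $(\mu,h)$, and
\begin{equation}\label{lambda}
\lambda^2=\frac{\mu\Re\Lambda}{\Re d+h\Im d}+O(\mu^2).
\end{equation}
We use the space variable $y=\lambda x/R$. The variable of \eqref{P} will be $r=R|y|$, so that the matching always takes place at $|y|=1$.

By (H1), all eigenvalues of the $M_j$ other than $q$ for $j=1$ and $\bar q$ for $j=-1$ lie off $[0,\infty)$. On the corresponding spectral subspaces, $(\lambda^2R^{-2}\Delta_y+M_j)^{-1}$ is convolution with a radial kernel $\mathcal K_j$. We extend $\mathcal K_{\pm1}$ by zero on the critical eigenvectors. For some $\eta>0$,
\begin{equation}\label{kernel}
\sup_j\int_{\R^2}e^{\eta|y|/\sqrt\mu}|\mathcal K_j(y)|\,dy\le C .
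\end{equation}
To see this, write the inverse as a Cauchy integral of scalar resolvents, whose kernels are modified Bessel functions. The contour avoids $[0,\infty)$. For large $|j|$ it can be taken as $|j|$ times a fixed contour, since $M_j/|j|$ approaches $\mp\ri\omega D^{-1}$. The same formula extends $\mathcal K_j$ holomorphically, with the bound \eqref{kernel}, to a complex neighbourhood of $\Omega$ that does not depend on $\mu$.

Given a small $A\in C_b(\R^2;\C)$, we solve
\begin{equation}\label{slave}
U=A\hat v\,e^{\ri\omega t}+\overline{A\hat v}\,e^{-\ri\omega t}-\sum_j\mathcal K_j*\big(D^{-1}\mathcal N(U)_j\big)e^{\ri j\omega t}
\end{equation}
in the algebra with norm $\sum_j\|U_j\|_\infty$. The solution is a series $U[A]=\sum_{l\ge1}U^{(l)}$ of terms homogeneous of degree $l$ in $(A,\bar A)$. Since $F$ is analytic, the method of majorants gives $\|U^{(l)}\|\le(C\|A\|_\infty)^l$. The real function $U[A]$ solves \eqref{modes}, and is then smooth by parabolic regularity, provided
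\begin{equation}\label{reduced}
(\Delta_x+q)A=-\hat v^*D^{-1}\mathcal N(U[A])_1=:\sum_l\mathcal G_l(A,\bar A).
\end{equation}
We record four properties of the homogeneous terms $\mathcal G_l$, in which we treat $\bar A$ as an independent variable $\tilde A$.
\begin{itemize}
\item[(G1)] They commute with Euclidean motions. Invariance under time shifts gives $\mathcal G_l(cA,\tilde A/c)=c\,\mathcal G_l(A,\tilde A)$ for $c\neq0$. So only odd $l\ge3$ occur.
\item[(G2)] For constant arguments, $\mathcal G_3=(g/d+O(\mu))A^2\tilde A$, by the definition of $g$.
\item[(G3)] If $|A|,|\tilde A|\le a\,e^{\eta|y-y_0|/l}$, then $|\mathcal G_l(y_0)|\le(Ca)^l$.
\item[(G4)] $U[A]$ and $\sum_l\mathcal G_l$ are continuous under locally uniform convergence of uniformly small $A$.
\end{itemize}
For (G3), measure $U^{(l')}$, $l'\le l$, with the weight $e^{-l'\eta|y-y_0|/l}$. These weights are multiplicative, and by \eqref{kernel} the convolutions are uniformly bounded in them. So the majorant series is unchanged. Property (G4) holds term by term.

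Finally put $A=\lambda\sqrt{h/s}\,u(r)e^{\ri m\theta}$. By (G1), $U[A]$ has the form $\Phi(|x|,m\theta+\omega t)$. Equation \eqref{reduced} becomes \eqref{P} with the additional term
\begin{equation}\label{E}
\mathcal E[u]=\frac{e^{-\ri m\theta}}{\lambda^3\sqrt{h/s}}\sum_l\mathcal G_l(A,\bar A)+\ri h\sigma|u|^2u
\end{equation}
on its right-hand side.

\subsection{The forced profile equation}

We first regard the additional term as given. Let $f=(f_1,f_2)$, where $f_1e^{\ri m\theta}$ is continuous on $|y|\le1$ and $f_2$ is bounded and continuous on $|y|\ge1$, both $f_1$ and $f_2$ being radial. Add $f_1$ to the right-hand side of \eqref{P} for $|y|\le1$, and add $f_2u$ for $|y|\ge1$. We claim that the inner and outer solutions persist for small $f$ and depend real-analytically on $(h,R,f)$ near $\Omega\times\{0\}$.

For the outer solution the unknown is $(I,z)\in C_b^1$ with $I=\frac12$ at $|y|=1$. The forcing adds $N\Im f_2$ and $\frac\ri2f_2(1+z)^2$ to \eqref{Iz}. The linearization at $f=0$ is invertible because ${\rm Id}-DT$ is. So the implicit function theorem applies.

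For the inner solution the unknown is $ue^{\ri m\theta}\in C^1(\{|y|\le1\})$, subject to $u>0$ and $I=\frac12$ at $|y|=1$. Written with the Dirichlet Green operator of the disc, the linearized problem is a compact perturbation of the identity. The regular solutions of the linearized equation are spanned over $\R$ by $\ri u$ and $\partial_au$, with $a$ as in Lemma~\ref{core}. Hence it suffices to show $\partial_aI(R)\ne0$. If this derivative vanished, then $\partial_a(X,Z)$ would be a fixed point of $DT$ and hence zero. This contradicts $\partial_aI(\rho)\ne0$.

By uniqueness in \eqref{ball}, the local branches agree for $f=0$ with the solutions of Section~\ref{matching}. We obtain an analytic mismatch $\cF(h,R,f)$ with $\cF(h,R,0)=\cF(h,R)$. Since $\Omega$ is compact, all these maps extend boundedly and holomorphically to a complex neighbourhood of $\Omega\times\mathcal B$ of fixed size, where $\mathcal B$ is a small real ball of forcings.

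Let $N$ and $w=u'/u$ belong to the outer solution. We glue the two parts to a Lipschitz function by
$$u^\sharp(r)=\begin{cases}u^{\rm in}(r),&r\le R,\\[2pt] u^{\rm in}(R)\sqrt{N(r)/N(R)}\,\exp\big(\ri\int_R^r\Im w\big),&r\ge R .\end{cases}$$
If $\cF(h,R,f)=0$, then $u^\sharp$ is $C^1$ and solves the forced equation for all $r$.

\subsection{Solution of the reduced equation}

Define
$$\mathcal T_\mu(h,R,f)=\Big(\mathcal E[u^\sharp]\big|_{|y|\le1},\ \big(\mathcal E[u^\sharp]/u^\sharp\big)\big|_{|y|\ge1}\Big).$$

\begin{lemma}\label{small}
$\mathcal T_\mu$ is smooth on $\Omega\times\mathcal B$, and its derivatives of orders $0,\dots,K+1$ are $O(\sqrt\mu)$.
\end{lemma}

\begin{proof}
Split $\mathcal T_\mu=\sum_l\mathcal T^{(l)}$ according to \eqref{E}, and include the local cubic term in $\mathcal T^{(3)}$. Let $(h,R,f)$ be complex and within distance $c_0/l$ of $\Omega\times\mathcal B$. Then the holomorphic extension of $\Im w$ has imaginary part $O(c_0/l)$.

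Fix $y_0$. If $|y_0|>1$, divide $u^\sharp$ by the value of its exponential factor at $y_0$, and multiply the extension of $\overline{u^\sharp}$ by the same number. By (G1) this does not change the value of $\mathcal T^{(l)}$ at $y_0$. For small $c_0$ both functions, including the factors $e^{\pm\ri m\theta}$, are now bounded by $Ce^{\eta|y-y_0|/l}$, and so are their gradients. If $|y_0|\geq1$, then also $|u^\sharp(y_0)|\ge1/C$.

By (G3) and \eqref{lambda}, $\|\mathcal T^{(l)}\|\le C^l\mu^{(l-3)/2}$ for $l\ge5$. For $l=3$ we freeze the arguments at $y_0$. By \eqref{kernel} this causes an error $O(\sqrt\mu)$. By (G2) and $hg/(sd)=-\ri h\sigma$, the frozen term cancels the local one up to $O(\mu)$.

Each $\mathcal T^{(l)}$ is holomorphic in the $c_0/l$-neighbourhood. By Cauchy's estimate, a derivative of order $\nu$ costs a factor $C_\nu l^\nu$. The resulting series converge for small $\mu$ and are $O(\sqrt\mu)$.
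\end{proof}

For small $\mu$ the equation $f=\mathcal T_\mu(h,R,f)$ therefore has a solution $f_\mu(h,R)$ that is $O(\sqrt\mu)$ in $C^K(\Omega)$. Hence $\cF(h,R,f_\mu(h,R))$ tends to $\cF$ in $C^K(\Omega)$. By Proposition~\ref{zeros} it has a zero in $\Omega$ for every sufficiently small $\mu>0$. At this zero $u^\sharp$ yields a solution $A$ of \eqref{reduced}, and $U[A]$ solves \eqref{RD}.

\subsection{The far field}

Translate $A$ along a sequence of points that tend to infinity on the $y_1$-axis, and divide by its phase at these points. A subsequence converges locally uniformly to a function $A_\infty(y_1)$. By (G1) and (G4), $A_\infty$ solves \eqref{reduced}. Its variables $(I,Z)$ solve the problem on the whole line from Section~\ref{matching}, with the forcing $f=\mathcal E/u=O(\sqrt\mu)$. They lie in the ball \eqref{ball} shrunk by the factor $\frac12$.

There is only one such solution. Indeed, if $(I,Z,f)$ and $(I_1,Z_1,f_1)$ are two of them, then
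$$\|(I,Z)-(I_1,Z_1)\|_{C^1}\le C\|f-f_1\|_\infty\le C\sqrt\mu\,\|(I,Z)-(I_1,Z_1)\|_{C^1}.$$
The first inequality follows from $\|DT\|\le\frac12$ and the differential equation. The second follows from the proof of Lemma~\ref{small}, applied to $u=\sqrt N\exp(\ri\int\Im w)$ on the line with $(I,Z)\in C_b^1$ as the variable.

Translates of a solution are solutions, so $(I,Z)$ is constant. It is independent of the sequence, and by the first inequality it is $O(\sqrt\mu)$-close to the unforced plane wave. Thus $A_\infty=ae^{\ri kx_1}$ with $a>0$ and
\begin{equation}\label{k}
k=\lambda\big(\sqrt{1-bh}+O(\sqrt\mu)\big)>0 .
\end{equation}
By (G4), the solution $U[A]$ approaches the wave train $U[A_\infty]$ in the sense of Definition~\ref{source}, with $\vartheta=\arg u^\sharp$ as a function of $|x|$.

For plane waves, \eqref{reduced} reads $q(\mu,\omega)-k^2=a^2\Gamma(a^2,k^2,\mu,\omega)$ with $\Gamma(0,0,0,\omega_0)=g/d$. The convolutions are now multiplications by $(M_j-j^2k^2)^{-1}$, and only $|j|\le l$ occur in the term of degree $l$. So the series for $\Gamma$ converges in $C^1$ for $k^2\ge0$. To first order the equation is
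$$\Lambda\mu-\ri(\omega-\omega_0)-dk^2-ga^2=0 .$$
Since $\Re g>0$, the implicit function theorem gives $a^2$ and $\omega$ as functions of $(k^2,\mu)$. At the origin, $\partial\omega/\partial(k^2)=\Im(g\bar d)/\Re g<0$. Hence the group velocity $-\omega'(k)$ is positive, and $U[A]$ is an $m$-armed source.

\medskip
\noindent{\em End of the proof:} By Lemma~\ref{match}(iv) we can choose $n_0$ sets $\Omega$ whose projections to the $h$-axis are disjoint compact intervals. For small $\mu$ each of them yields a source of amplitude $O(\sqrt\mu)$. By \eqref{lambda} and \eqref{k},
$$\frac{k^2}\mu=\Re\Lambda\cdot\frac{1-bh}{\Re d+h\Im d}+O(\sqrt\mu).$$
The fraction is strictly decreasing in $h$, because $b\Re d+\Im d=\Re g/s>0$. So the $n_0$ wavenumbers are different for small $\mu$. \qed

\section{Illustrations}\label{illustrations}

\subsection{The Brusselator}
Consider
\begin{align*}
\partial_tU_1&=\Delta U_1+a-(B+1)U_1+U_1^2U_2,\\
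\partial_tU_2&=\Delta U_2+BU_1-U_1^2U_2
\end{align*}
with $a>0$ and $B=1+a^2+\mu$, near the equilibrium $(a,B/a)$. The eigenvalues of $L_0-qD$ are $\pm\ri a-q$, so (H1) holds. With $v=(1,-1+\ri/a)^T$ one finds $\Re\Lambda=\frac12$, $d=1$ and
$$2g=\frac{2+a^2}{a^2}+\ri\,\frac{4-7a^2+4a^4}{3a^3},$$
cf. \cite{Ku}. The imaginary part is positive, so Theorem~\ref{T4} applies for every $a>0$. The twist is bounded away from zero uniformly in $a$, so this model has no small-twist limit.

\subsection{The FitzHugh-Nagumo system}
Let $0<\gamma<1$, $0<d_2\le1$ and
\begin{align*}
\partial_tU_1&=\Delta U_1+(\gamma+\mu)U_1-U_2-U_1^3,\\
\partial_tU_2&=d_2\Delta U_2+U_1-\gamma U_2 .
\end{align*}
Here $\omega_0=\sqrt{1-\gamma^2}$. For $q>0$ the matrix $L_0-qD$ has negative trace and positive determinant, which gives (H1). Normalize the first component of $v$ to $1$ and put $p=\frac12(1-\ri\gamma/\omega_0)$. Then $\Lambda=p$, $d=p+d_2\bar p$ and $g=3p$, so (H2) holds as well. For $d_2=1$ the twist is $-\gamma/\omega_0$, which takes every negative value.

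\section{Conclusions}\label{conclusions}

Spiral waves and target patterns accompany every Hopf bifurcation satisfying (H1) and (H2), whatever the size of the twist. The steady problem does not single out one wavenumber, even for a fixed number of arms. A single selected wavenumber, as seen in simulations \cite{AK}, thus requires a further criterion such as stability.

Three questions remain open here.
\begin{itemize}
\item We have not studied the spectra of our sources, and we do not know whether a stable source bifurcates when the twist is not small.
\item Theorem~\ref{T4} gives arbitrarily many sources as $\mu\to0$. We expect infinitely many for fixed $\mu$, as in Theorem~\ref{T3}. This would require a version of Theorem~\ref{T2} and of the sectorial estimates without gauge symmetry.
\item Analyticity of $F$ enters only through the series in Section~\ref{sec5}. It is plausible that smooth kinetics suffice.
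\end{itemize}

\end{document}
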